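\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf EXISTENCE AND STABILITY OF SINE-GORDON KINKS IN TWO-DIMENSIONAL GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The static Sine-Gordon kinks in the two-dimensional gravity of Mann et al.\ are classified for every coupling $\kappa>0$ and every cosmological constant. The known analytic kink, which needs a relation between these parameters, lies on the edge of an explicit region of the parameter plane. Each point of the region carries exactly one kink, with two non-degenerate horizons. All kinks with $\kappa\le1$ are linearly stable, and all kinks with $\kappa>1$ have exactly one growing mode. This includes the analytic kink, so far regarded as stable at every coupling. Its instability is also proved for the nonlinear equations.
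\end{abstract}

\section{Introduction}

Two-dimensional gravity allows the back-reaction of a soliton on space-time to be studied without approximation. A convenient setting is the model of Mann, Morsink, Sikkema and Steele \cite{MMSS}, in which the curvature is proportional to the trace of the energy-momentum tensor. St\"otzel \cite{St} coupled it to a Sine-Gordon field of mass $m$ and found an analytic kink. His solution requires the rescaled cosmological constant $\lambda$ to take the value
\begin{equation}\label{l0}
\lambda_0=\frac{4m^2\kappa}{1+\kappa},
\end{equation}
where $\kappa$ is the gravitational coupling. He left open whether there are other kinks, in particular kinks with a black hole metric.

Zhong \cite{Z1} recognized this construction as the superpotential method, which has since produced exact kinks for other matter Lagrangians \cite{ZLL,Z3,WZW}. Their collisions have been simulated \cite{HZ}. The method fits the potential to the solution, so it does not tell which kinks a given potential has. That question has been treated numerically and perturbatively for the opposite sign of $\kappa$ \cite{AGM}. For domain walls in four dimensions, Bonjour, Charmousis and Gregory \cite{BCG} obtained analytic bounds and a numerical phase diagram, in which walls with horizons lie between an extreme wall and de Sitter space.

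The stability of St\"otzel's kink was examined in \cite{Z1,Z2}. The perturbation operator found there factorizes, and the kink was concluded to be stable for all $\kappa$. The operator is singular at the centre of the kink. Zhong noticed that its supersymmetric partner can therefore have a negative eigenvalue \cite{Z2,Z3}, but argued that the partner does not describe the physical modes.

In this paper both problems are solved for all $\kappa>0$ and all real $\lambda$. A kink will be a static solution of the full field equations whose scalar field is bounded, monotonic and crosses a maximum of the potential. Neither symmetry nor any asymptotic form is assumed. With
\begin{equation}\label{ls}
\lambda_*=4m^2-\frac{2m^2}{\kappa}
\end{equation}
the result is the following.
\begin{itemize}
\item For $\kappa<1$ a kink exists if and only if $\lambda_*<\lambda\le\lambda_0$. It is unique and linearly stable.
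\item For $\kappa=1$ kinks exist if and only if $\lambda=2m^2$. They form a one-parameter family, and their perturbations are free waves.
\item For $\kappa>1$ a kink exists if and only if $\lambda_0\le\lambda<\lambda_*$. It is unique and has exactly one exponentially growing mode.
\end{itemize}
The last statement corrects the conclusion of \cite{Z1,Z2}.

Section two contains the field equations. General properties of kinks are derived in section three, and a regular perturbation equation in section four. Existence and uniqueness are proved in section five, and stability is decided in section six. Section seven treats analytic solutions and the region behind the horizons. The appendices deal with nonlinear instability and with other potentials.

\section{Two-dimensional gravity with Sine-Gordon matter}

The action is
\begin{equation}
I=\frac1\kappa\int d^2x\sqrt{-g}\,\Big[-\tfrac12(\nabla\psi)^2+\psi R-\kappa\big(\tfrac12(\nabla\phi)^2+V\big)\Big],
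\end{equation}
\begin{equation}
V=U-\tfrac12\lambda,\qquad U=m^2(1-\cos\phi),\qquad \lambda=2\Lambda/\kappa .
\end{equation}
As in \cite{Z1}, the cosmological constant $\Lambda$ is not multiplied by the auxiliary field $\psi$. This is the form which yields the equations solved in \cite{St}, namely $\Box\phi=V_\phi$ and $R=\kappa V$. The remaining equations say that $\Box\psi=-R$ and that the traceless part of $\psi_{;\mu}\psi_{;\nu}+2\psi_{;\mu\nu}+\kappa\phi_{;\mu}\phi_{;\nu}$ vanishes.

Let $ds^2=e^{2\rho}(-dt^2+dz^2)$. Primes and dots always denote derivatives with respect to $z$ and $t$, and other derivatives are written as subscripts. Then
\begin{equation}\label{pde}
\phi''-\ddot\phi=e^{2\rho}V_\phi,\qquad \rho''-\ddot\rho=-\tfrac12\kappa e^{2\rho}V .
\end{equation}
With $z^\pm=z\pm t$, the equations for $\psi$ are equivalent to $\psi=2\rho+2\ln f_+(z^+)+2\ln f_-(z^-)$, where
\begin{equation}\label{aux}
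\partial_\pm^2f_\pm+T_\pm f_\pm=0,\qquad
T_\pm=\partial_\pm^2\rho-(\partial_\pm\rho)^2+\tfrac14\kappa(\partial_\pm\phi)^2 .
\end{equation}
These are ordinary differential equations, because (\ref{pde}) implies $\partial_\mp T_\pm=0$.

For static fields introduce the proper distance $x$ and the abbreviations
\begin{equation}
N=e^\rho,\quad W=1/N,\quad dx=N\,dz,\quad \theta=\rho_x,\quad v=\phi_x,\quad y=\phi'=Nv .
\end{equation}
Now $4T_+$ and $4T_-$ equal the same constant,
\begin{equation}\label{C}
C=\rho''-\rho'^2+\tfrac14\kappa y^2=\tfrac14\kappa y^2-\rho'^2-\tfrac12\kappa N^2V .
\end{equation}
The coordinates $z^\pm$ range over the whole real line, and $f_\pm$ must be positive. Hence the auxiliary field exists throughout the static region if and only if $C\le0$. One may then take $\psi=2\rho+2\sqrt{-C}\,z$. The superpotential method is the case $C=0$.

In terms of $x$ the static equations are
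\begin{align}
v_x&=V_\phi-\theta v, \label{v}\\
\theta_x&=-\theta^2-\tfrac12\kappa V=-\tfrac14\kappa v^2+C/N^2 . \label{th}
\end{align}
Three consequences will be used repeatedly:
\begin{align}
\theta^2&=\tfrac14\kappa(v^2-2U+\lambda)-C/N^2, \label{con}\\
E_x&=-\theta v^2,\qquad E\equiv\tfrac12v^2-U, \label{E}\\
W''&=(\tfrac14\kappa y^2-C)\,W . \label{W}
\end{align}

A {\em kink} is a solution with $C\le0$, continued over the maximal interval on which $N>0$, such that $\phi$ is bounded, monotonic, not constant, and passes through a maximum of $U$. Solutions are identified if they differ by a translation or reflection of $x$, a rescaling of $t$, or $\phi\to\pm\phi+2\pi n$. The choice of $f_\pm$ is disregarded. One may therefore assume that $v\ge0$ and that $\phi=\pi$ at $x=z=0$. In fact $v>0$, since at a zero of $v$ one would have $v_x=V_\phi=0$, and $\phi$ would be constant.

St\"otzel's kink has $C=0$ and $\lambda=\lambda_0=4\kappa M^2$. It reads
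\begin{equation}\label{stz}
\phi=4\arctan e^{Mx},\qquad N=\cosh^{-\kappa}(Mx),\qquad M=\frac{m}{\sqrt{1+\kappa}} .
\end{equation}

\section{General properties of kinks}

Consider first the ends of a kink. By (\ref{th}), $\theta$ decreases strictly. Suppose that $\theta\le0$ at some point. To the right of it $W$ is increasing and convex. The right-hand sides of (\ref{pde}) are then bounded, so the solution extends to $z=\infty$, and $N\to0$. Since $y$ is integrable and $y'$ is bounded, $y\to0$. Integrating $y'=N^2V_\phi$ and using the convexity of $W$ gives
\begin{equation}
v=Wy\le m^2W\int_z^\infty\frac{dz}{W^2}\le\frac{m^2}{W'} .
\end{equation}
If $C<0$, then $\rho'\to-\sqrt{-C}$ by (\ref{C}). Thus $N$ falls exponentially in $z$, the end lies at finite $x$, and $v\to0$. If $C=0$, then $\theta$ is bounded by (\ref{con}), so the end lies at $x=\infty$. In that case $v_x$ is bounded and $v$ is integrable in $x$. Hence again $v\to0$, and by (\ref{v}) the field tends to an extremum of $U$.

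In both cases $E$ increases to a limit which is not positive. So $E<0$ wherever $\theta\le0$, and by reflection also wherever $\theta\ge0$. In particular $U$ never vanishes, and $0<\phi<2\pi$.

Moreover $\theta$ must change sign. If it were positive everywhere, $v$ and $\theta$ would be bounded for $x\ge0$, and the solution would reach $x=\infty$. The inequality $U\ge-E(0)>0$ would keep $\phi$ away from $2\pi$. Then $v_x\le V_\phi$ would stay below a negative constant for $x\ge1$, contradicting $v>0$. The case $\theta<0$ is the mirror image. Therefore $z$ covers the real line and $N$ vanishes at both ends. Evaluating (\ref{con}) at the zero of $\theta$ shows that $\lambda<4m^2$.

The next step is a comparison property. Put $\eta=\phi-\pi$. Take two solutions with the same $\kappa$ and $\lambda$ on $z\ge z_0$, both with $0\le\eta<\pi$, $y>0$ and $y\to0$ at infinity. {\em If at $z_0$ they have the same $\phi$ and $v$, and $\theta_1+\theta_2\le0$, then $\theta_1=\theta_2$, and the solutions coincide.}

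To prove this, rescale both so that $N(z_0)=1$, and suppose that $\theta_1<\theta_2$ at $z_0$. Then $W_1'>W_2'$ and $\theta_1^2\ge\theta_2^2$ there, so $C_1\le C_2$. The Wronskians $A=y_1\eta_2-y_2\eta_1$ and $B=W_1'W_2-W_2'W_1$ satisfy $A(z_0)=0$, $B(z_0)>0$ and
\begin{align}
A'&=m^2\eta_1\eta_2\left[\frac{\sin\eta_2}{\eta_2W_2^2}-\frac{\sin\eta_1}{\eta_1W_1^2}\right],\\
B'&=\left[\tfrac14\kappa(y_1^2-y_2^2)+C_2-C_1\right]W_1W_2 .
\end{align}
Near $z_0$ the difference $W_1-W_2$ is positive and of first order in $z-z_0$, while $\eta_1-\eta_2$ is of higher order. So $A$ starts out positive. As long as $A>0$, the ratio $\eta_1/\eta_2$ increases from 1, which gives $\eta_1>\eta_2$ and $y_1>y_2$. Then $B>0$, and hence $W_1>W_2$. Since $\sin\eta/\eta$ decreases, it follows that $A'>0$. Thus $A$ increases for ever. This is impossible, because $y_1,y_2\to0$ forces $A\to0$.

Apply the comparison at $z_0=0$ to a kink and to its mirror image under $z\to-z$, $\phi\to2\pi-\phi$. Their values of $\theta$ are opposite, so both vanish. {\em Every kink is therefore symmetric:} $N$ is even, $\phi-\pi$ is odd, and $\theta=0$ at $\phi=\pi$.

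The case $C=0$ can now be settled. Consider any rising solution with $C=0$ which leaves $\phi=0$ at $x=-\infty$ with $\theta\ge0$. By (\ref{con}), $\lambda\ge0$ and $\theta$ starts at $\frac12\sqrt{\kappa\lambda}$. Let $\lambda\ne\lambda_0$. The function $D=\theta-\kappa M\cos\frac\phi2$ starts with the sign of $\lambda-\lambda_0$. At a zero of $D$, equations (\ref{con}) and (\ref{th}) give
\begin{equation}
v^2=4M^2\sin^2\tfrac\phi2+\lambda_0-\lambda,\qquad D_\phi=\tfrac14\kappa\left(2M\sin\tfrac\phi2-v\right).
\end{equation}
So $D_\phi$ would also have the sign of $\lambda-\lambda_0$, which cannot happen at a first zero. Hence
\begin{equation}\label{bar}
\sgn\left(\theta-\kappa M\cos\tfrac\phi2\right)=\sgn(\lambda-\lambda_0)\qquad(0<\phi\le\pi).
\end{equation}
A kink has $D=0$ at $\phi=\pi$, so $C=0$ requires $\lambda=\lambda_0$. Then (\ref{con}) gives $v=2M$ at the centre. {\em The only kink with $C=0$ is (\ref{stz}).}

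One more property is needed. Define
\begin{equation}
Q=\frac{y}{N^2},\qquad h=\frac{Q'}{Q}=\frac{y'}{y}-2\rho' .
\end{equation}
Differentiating $yh=N^2V_\phi-2\rho'y$ yields
\begin{equation}\label{J}
(yh)'=N^2y\,(V_{\phi\phi}+\kappa V)=N^2y\left[(1-\kappa)m^2\cos\phi+\kappa(m^2-\tfrac12\lambda)\right].
\end{equation}
On a kink, $yh$ vanishes at $z=-\infty$ and at $z=0$. For $\kappa<1$ the bracket decreases strictly between these points. So $yh$ first rises and then falls, and is positive. For $\kappa>1$ it is negative for the same reason. Since $\rho'>0$ on the left half, and $\rho'$ and $h$ are odd,
\begin{equation}\label{sign}
\sgn(\rho'h)=\sgn(1-\kappa)\qquad\text{everywhere except at the centre.}
\end{equation}
For $\kappa=1$ the bracket is constant and must vanish. Then $\lambda=2m^2$ and $h=0$.

\section{Small perturbations}

Because $y>0$, a smooth change of $z$ removes $\delta\phi$ from any perturbation of a kink. A change of $t$ then removes $\delta g_{tz}$, and the metric becomes
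\begin{equation}
ds^2=N^2\left[-(1+2\alpha)\,dt^2+(1+2\beta)\,dz^2\right].
\end{equation}
The linearized equations $\delta(\Box\phi)=0$ and $\delta R=0$ are
\begin{equation}
(\alpha-\beta)'=2\beta\,y'/y,\qquad \ddot\beta=\alpha''+\rho'(\alpha-\beta)'-2\rho''\beta .
\end{equation}
The first determines $\alpha$ up to a reparametrization of $t$. With $q=y\beta$ the second becomes
\begin{equation}\label{H}
\ddot q+Hq=0,\qquad H=-\partial_z^2+P,\qquad P=h^2-h'+2\rho'h .
\end{equation}
Conversely, every solution of (\ref{H}) gives a solution of the linearized equations. The auxiliary field imposes no condition, since the linearization of (\ref{aux}) can always be solved.

The potential $P$ is smooth on the whole line. The variable $q$ has an invariant meaning: the change of the scalar $(\nabla\phi)^2$ at fixed $\phi$ is $-2Qq$. So a perturbation with $q\neq0$ is never a coordinate transformation. A similar variable, regular where the scale factor is stationary, is used for vacuum bubbles in four dimensions \cite{GMST}. For $C=0$, $H$ is the partner operator of \cite{Z2}. For the kink (\ref{stz}) one has $h=(\kappa-1)MN\tanh(Mx)$, and therefore
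\begin{equation}\label{P0}
P=\frac{(1-\kappa)M^2}{\cosh^{2\kappa}(Mx)} .
\end{equation}

Perturbations in the conformal gauge will also be needed. The linearization of (\ref{pde}) is ${\cal E}_1={\cal E}_2=0$, with
\begin{align}
{\cal E}_1&=\delta\phi''-\delta\ddot\phi-N^2V_{\phi\phi}\,\delta\phi-2y'\delta\rho,\\
{\cal E}_2&=\delta\rho''-\delta\ddot\rho-2\rho''\delta\rho+\tfrac12\kappa y'\delta\phi .
\end{align}
Put $K=\delta\rho'-\rho'\delta\rho+\frac14\kappa y\,\delta\phi$. Using $y''=2\rho'y'+N^2V_{\phi\phi}\,y$ and the constancy of $C$, one finds the identities
\begin{equation}\label{K}
K''-\ddot K={\cal E}_2'-\rho'{\cal E}_2+\tfrac14\kappa y\,{\cal E}_1,\qquad
\delta T_\pm=\partial_\pm K-\tfrac14{\cal E}_2 .
\end{equation}
The perturbations with $K=0$ are those of the form
\begin{equation}\label{conf}
\delta\rho=yp,\qquad \delta\phi=-\frac4\kappa\left[p'+(h+\rho')p\right],
\end{equation}
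and for them ${\cal E}_2=-y(\ddot p+Hp)$. Hence, if $p$ obeys the wave equation (\ref{H}), then (\ref{conf}) together with $\delta\psi=2\delta\rho$ solves all the linearized equations.

\section{Existence and uniqueness}

It remains to find the kinks with $C<0$. Assume $\kappa\ne1$ and $\lambda<4m^2$, and rescale $t$ so that $C=-1$. The problem is a two-dimensional analogue of the one for Coleman-De Luccia instantons \cite{CDL}, and will be solved by shooting from the left end.

At that end $\rho'\to1$ exponentially fast. In this section the origin of $z$ is chosen so that $\sigma=\rho-z$ tends to zero there. With $\zeta=e^{2z}$ and $a=\phi(-\infty)$, the static equations become
\begin{equation}\label{ivp}
\phi=a+\frac14\int_0^\zeta ds\,\ln\frac\zeta s\;e^{2\sigma}V_\phi,\qquad
\sigma=-\frac\kappa8\int_0^\zeta ds\,\ln\frac\zeta s\;e^{2\sigma}V .
\end{equation}
For small $|\zeta|$ the right-hand sides define a contraction. There is thus one solution for each $a$, analytic in $\zeta$, $a$ and $\lambda$. In the coordinates $u_\pm=e^{z\pm t}$ one has $\zeta=u_+u_-$ and $ds^2=e^{2\sigma}du_+du_-$. The end is therefore a regular non-degenerate Killing horizon. Let $x$ be the distance from it. The value $a=0$ gives the vacuum, so a kink has $0<a<\pi$.

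Every solution with $0<a<\pi$ rises to $\phi=\pi$. Indeed, $y$ is positive and increasing while $\phi<\pi$. If $\pi$ were never reached, the range of $z$ would be bounded above. This requires $N$ to be unbounded, and hence $\theta>0$ throughout. Then $v$ is bounded by (\ref{E}), and the solution extends to $x=\infty$, with $v\to0$ and $\phi\to\pi$. But $V(\pi)>0$, so (\ref{th}) would drive $\theta$ negative.

Let $G(a)$ be the value of $\theta$ where $\phi$ first equals $\pi$. The crossing is transversal, so $G$ is smooth in $a$ and $\lambda$. If $G(a)=0$, reflection completes the solution to a kink. By the symmetry proved in section three, every kink with $C<0$ arises in this way. The zeros of $G$ will be counted from its signs at the two ends and its slope at a zero.

Consider first $a\to\pi$. The argument is the one which locates the de Sitter threshold in four dimensions \cite{BCG,BV}. For $a=\pi$ the solution is $\phi=\pi$, $N=k^{-1}\sin kx$, with $k^2=\frac14\kappa(4m^2-\lambda)$. Here $\theta$ changes sign at $x=\pi/2k$. The derivative $f=\partial_a\phi$ is the regular solution of
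\begin{equation}
(Nf_x)_x=-m^2Nf,\qquad f(0)=1 .
\end{equation}
The function $\cos kx$ solves the same problem with $2k^2$ in place of $m^2$. By Sturm's comparison theorem, $f$ changes sign before $\pi/2k$ if $m^2>2k^2$, and stays positive beyond that point if $m^2<2k^2$. In the first case nearby solutions reach $\pi$ while $\theta>0$, and in the second only after $\theta$ has become negative. Thus, for $\lambda\ne\lambda_*$,
\begin{equation}\label{end1}
\sgn G(a)=\sgn(\lambda-\lambda_*)\qquad\text{for $a$ near $\pi$.}
\end{equation}

Next let $a\to0$, with $\lambda\ne\lambda_0$. If $\lambda<0$, then $\theta$ changes sign at finite $x$ in the vacuum solution, so $G<0$ for small $a$ by continuity. If $\lambda\ge0$, the vacuum has $\theta>0$ for all $x$. Therefore the first point $x_a$ at which $\phi=\pi$ or $\theta=0$ tends to infinity. On $[1,x_a]$ one has $0<v<2m$ and $0\le\theta\le\theta(1)$, and (\ref{th}) gives
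\begin{equation}
\frac{x_a-1}{N(x_a)^2}\le\int_1^{x_a}\frac{dx}{N^2}\le\theta(1) .
\end{equation}
So the last term of (\ref{con}) tends to zero at $x_a$. Move $x_a$ to the origin. Every sequence $a\to0$ then has a subsequence along which $(\phi,v,\theta)$ converges to a bounded solution on $x\le0$. The limit has $C=0$, $v\ge0$, $\theta\ge0$ and $0\le\phi\le\pi$, and at the origin $\phi=\pi$ or $\theta=0$.

If the limiting field is constant, (\ref{con}) allows only $\phi=0$ and $\lambda=0$. Then $\theta$ vanishes before $\phi$ reaches $\pi$, and $G<0$ along the subsequence. Otherwise the limit leaves $\phi=0$ at $x=-\infty$, and (\ref{bar}) applies. For $\lambda>\lambda_0$ it gives $\theta(0)>0$, so $G>0$. For $\lambda<\lambda_0$ it gives $\phi(0)<\pi$, so $G<0$. In all cases
\begin{equation}\label{end2}
\sgn G(a)=\sgn(\lambda-\lambda_0)\qquad\text{for $a$ near $0$.}
\end{equation}

Finally let $G(a)=0$. Use $\phi$ as the spatial coordinate, so that the metrics of the family are $-N^2dt^2+d\phi^2/v^2$. Differentiation with respect to $a$ at fixed $\phi$ gives a static perturbation in the gauge of section four, with $\beta=-\partial_av/v$. Hence
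\begin{equation}
q_0=-N\partial_av=-\frac{\partial_a(v^2)}{2Q}
\end{equation}
solves $Hq_0=0$. Near the horizon (\ref{ivp}) gives the analytic expansions $v^2=V_\phi(a)(\phi-a)+O((\phi-a)^2)$ and $Q=\frac12V_\phi(a)+O(\zeta)$. So $q_0\to1$, while $q_0'$, $h$ and $h'$ are $O(\zeta)$.

The function $q_0$ is positive to the left of the centre. To see this, fix $\phi_1$ between $a$ and $\pi$, and take $\tilde a$ slightly larger than $a$. Both solutions have $\theta>0$ up to $\phi_1$. The comparison property, applied to their mirror images, shows that their graphs $v(\phi)$ cannot meet in this range. The graph for $\tilde a$ starts below the other one, so it stays below. This proves $q_0\ge0$. A nontrivial solution of $Hq=0$ has no double zero, so $q_0>0$.

Equation $Hq_0=0$ can be written as $[(q_0'+hq_0)/Q]'=2\rho'hq_0/Q$. Integrate this up to the centre $z_c$, where $h=\rho'=0$. By (\ref{v}), $G=-v_\phi$ at $\phi=\pi$. Together these give
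\begin{equation}\label{slope}
\frac{dG}{da}=\left.\frac{q_0'}{Ny}\right|_{z_c}=\frac{2}{N(z_c)^3}\int_{-\infty}^{z_c}dz\,\frac{\rho'h\,q_0}{Q} .
\end{equation}
By (\ref{sign}), the slope of $G$ at every zero has the sign of $1-\kappa$.

Consequently $G$ has at most one zero. For $\lambda\ne\lambda_0,\lambda_*$, equations (\ref{end1}) and (\ref{end2}) show that it has one exactly if
\begin{equation}\label{win}
\lambda_*<\lambda<\lambda_0\quad(\kappa<1),\qquad\qquad \lambda_0<\lambda<\lambda_*\quad(\kappa>1).
\end{equation}
These intervals are not empty, since $\lambda_0-\lambda_*=2m^2(1-\kappa)/[\kappa(1+\kappa)]$. There is no zero at their end points. Such a zero would be simple, and would persist for nearby $\lambda$ outside the interval.

Adding the kink (\ref{stz}) at $\lambda=\lambda_0$ completes the classification for $\kappa\ne1$. In particular, a cosmological constant is not necessary: for $\lambda=0$ a kink exists if and only if $\kappa<\frac12$.

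\section{Stability}

For every kink $P$ is bounded and vanishes at both ends, by (\ref{P0}) or by the expansion at the horizon. So $H$ is self-adjoint on $L^2(dz)$ without any boundary condition, and its negative spectrum consists of eigenvalues. An eigenvalue $-\Gamma^2$ gives a mode growing like $e^{\Gamma t}$. A kink is called linearly stable if there is none. Integration by parts gives
\begin{equation}\label{form}
\langle q,Hq\rangle=\int dz\,\left[(q'+hq)^2+2\rho'h\,q^2\right].
\end{equation}

For $\kappa<1$ both terms are non-negative by (\ref{sign}). The conserved energy $\int dz\,\dot q^2+\langle q,Hq\rangle$ is positive, and the kink is stable. For $\kappa=1$ one has $P=0$, and (\ref{H}) is the free wave equation.

Now let $\kappa>1$, with the centre again at $z=0$. By (\ref{sign}), $Q$ increases away from the centre, so $1/Q$ is bounded. Take $q=\chi(z/l)/Q$, where $\chi$ is a smooth cut-off equal to 1 near the origin. The first term of (\ref{form}) is $O(1/l)$, while the second stays below a negative constant. Hence $H$ has a negative eigenvalue.

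There is only one. On each open half-line $Hq=0$ has a positive solution, namely $q_0$ or its mirror image if $C<0$, and $|\sinh Mx|$ if $C=0$. For such a solution $w$, and for $q$ supported in that half-line,
\begin{equation}\label{jac}
\langle q,Hq\rangle=\int dz\,w^2\,[(q/w)']^2\ge0 .
\end{equation}
By density, the form is non-negative on all $q$ with $q(0)=0$, a subspace of codimension one. {\em Every kink with $\kappa>1$ therefore has exactly one growing mode.}

The eigenfunction is even and positive, and it decays exponentially. It is excited, for example, by any non-negative bump in $q$ released from rest. For St\"otzel's kink the instability can be read off from (\ref{P0}), which is negative everywhere when $\kappa>1$. The same formula gives $0<\Gamma<M\sqrt{\kappa-1}$.

It is now clear why this mode is absent from \cite{Z1,Z2}. These papers use the gauge $\delta\psi=0$, in which the matter perturbation is $\delta\phi-y\,\delta\psi/\psi'$. But $\psi'=2\rho'$ vanishes at the centre. The smooth perturbation (\ref{conf}) therefore acquires a pole in that gauge unless $p(0)=0$. The pole comes from the change of coordinates. Rejecting it imposes the extra condition $p(0)=0$, under which $H$ is indeed non-negative. Appendix A confirms that the mode is physical by extending it to an exact solution.

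\section{Analytic solutions and space-time structure}

The case $\kappa=1$ is still to be completed. Section three showed that $\lambda=2m^2$ and that $Q$ is constant. In the Schwarzschild coordinate $r=\int N\,dx$ one has $Q=\phi_r$, and a rescaling of $t$ makes $Q=m$. Integrating the matter equation $(N^2\phi_r)_r=V_\phi$ gives
\begin{equation}
\phi=mr,\qquad ds^2=-(\cos a-\cos mr)\,dt^2+\frac{dr^2}{\cos a-\cos mr} .
\end{equation}
This also satisfies $R=V$, and $C=-\frac14m^2\sin^2a$. So there is one kink for each $0\le a<\pi$, and $a=0$ is St\"otzel's. The metrics are known as the black holes of sine dilaton gravity \cite{BMP}, where $\phi$ plays the part of the dilaton.

The value $\lambda=2m^2$ admits a further closed solution at $\kappa=\frac13$. For $\omega=e^{-2\rho-i\phi/3}$ the static equations reduce to $\omega\omega''-\omega'^2=-\frac13m^2\bar\omega$. This is a form of the $A_2$ Toda system; see \cite{AF} for Toda systems in other dilaton models. The polynomial $\omega=\frac16m^2(z^2-i)$ solves it and yields
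\begin{equation}\label{lump}
\phi=3\,{\rm arccot}\,z^2,\qquad ds^2=\frac{6\,(-dt^2+dz^2)}{m^2\sqrt{1+z^4}},\qquad C=0 .
\end{equation}
The field rises from the vacuum to $3\pi/2$ and returns. This is a static kink-antikink pair. It is not monotonic, and so lies outside the classification above.

Consider finally the region behind a horizon of a kink with $C=-1$. It is given by (\ref{ivp}) with $\zeta<0$. The metric there is $-d\tau^2+b(\tau)^2dt^2$, with $b\simeq\tau$ and $\phi\to a$ at the horizon. With $\vartheta=b_\tau/b$, equations (\ref{v}) and (\ref{th}) turn into
\begin{equation}\label{int}
\phi_{\tau\tau}+\vartheta\phi_\tau=-V_\phi,\qquad
\vartheta_\tau=-\vartheta^2+\tfrac12\kappa V=-\tfrac14\kappa\phi_\tau^2-b^{-2} .
\end{equation}
Suppose that $\vartheta$ stays positive. Then $\frac12\phi_\tau^2+U$ decreases from $U(a)<2m^2$, so the solution exists for all $\tau$ and stays in one potential well. The second equation shows that $\phi_\tau^2$ is integrable. The higher derivatives of $\phi$ are bounded, so $\phi_\tau$ and $V_\phi$ tend to zero. Hence $\phi\to0$.

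For $\lambda\le0$ this is what happens, since (\ref{int}) gives $\vartheta^2\ge b^{-2}$. The horizons are cosmological. Behind them space expands for ever, and the field settles in the vacua $0$ and $2\pi$.

For $\lambda>0$, the limit $\phi\to0$ would give $\vartheta_\tau<-\kappa\lambda/8$ at late times, which is incompatible with $\vartheta>0$. So $\vartheta$ becomes negative. The inequality $(\ln b)_{\tau\tau}\le-b^{-2}$ then drives $b$ to zero at finite $\tau$. The region behind each horizon collapses in finite proper time, as the interior of a black hole does.

\section{Conclusion}

The monotonic static kinks of the gravitating Sine-Gordon model have been classified for all positive couplings. The relation $\lambda=\lambda_0$ is necessary for a kink which reaches the vacua within the static region. Kinks with non-degenerate horizons need no such tuning, and they fill the open region (\ref{win}). The two curves which bound this region cross at $\kappa=1$, and the same value separates the stable kinks from the unstable ones.

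Several questions remain. Stability for $\kappa\le1$ has been shown only at the linear level. The final state of an unstable kink is unknown, and the methods of \cite{HZ} could be used to look for it. Non-monotonic solutions such as (\ref{lump}) have not been classified, nor have configurations with $C>0$, for which no global auxiliary field exists.

\pagebreak
{\LARGE\centerline{\bf Appendices}}

\begin{appendix}

\section{Nonlinear instability}

Let the background be (\ref{stz}) with $\kappa>1$. An exact solution which leaves it will be constructed by the standard device, going back to Lyapunov, of expanding in powers of the growing mode.

Let $X$ be the deviation of the pair $(\phi,\rho)$ from the background. Equations (\ref{pde}) take the form
\begin{equation}
\ddot X+LX=F(z,X),\qquad L=-\partial_z^2+{\cal A}(z).
\end{equation}
The matrix ${\cal A}$ is $O(N^2)$. The function $F$ is a power series in $X$ which starts at second order and converges uniformly in $z$. Let $p$ be the eigenfunction of $H$ with eigenvalue $-\Gamma^2$, and let $Y$ be the corresponding pair (\ref{conf}). Then $(L+\Gamma^2)Y=0$.

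Work with continuous functions of $z$ which vanish at infinity, in the supremum norm. The inverse of $n^2\Gamma^2-\partial_z^2$ has norm $(n\Gamma)^{-2}$, and its product with ${\cal A}$ is compact. So $L+n^2\Gamma^2$ is invertible unless it has a kernel.

An element of the kernel, multiplied by $e^{n\Gamma t}$, solves the linearized equations. By (\ref{K}) it has $K''=n^2\Gamma^2K$ with $K$ bounded in $z$, so $K=0$. Then $\delta\rho/y$ solves $Hq=-n^2\Gamma^2q$. This solution grows at most like a power, because $y\sim|z|^{-1-1/\kappa}$. Since $P\to0$, it must decay exponentially, and it is an eigenfunction unless it vanishes. For $n\ge2$ there is no such eigenfunction. Hence the inverses exist for all $n\ge2$. They are uniformly bounded, by the Neumann series for large $n$.

The series $X=\sum_{n\ge1}e^{n\Gamma t}X_n(z)$ with norm $\sum\|X_n\|$ form a Banach algebra. For small $\epsilon$, the equations
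\begin{equation}\label{rec}
X_1=\epsilon Y,\qquad X_n=(L+n^2\Gamma^2)^{-1}F(z,X)_n\quad(n\ge2)
\end{equation}
define a contraction on the ball of radius $2|\epsilon|\,\|Y\|$. Its fixed point may be differentiated twice term by term for $t\le-1$, since (\ref{rec}) bounds $\|X_n''\|$ by a constant times $n^2$. It solves (\ref{pde}), and it tends to zero with two derivatives as $t\to-\infty$, uniformly in $z$.

The quantities $T_\pm$ are constant along light rays and vanish in this limit. So they vanish identically, and $\psi=2\rho$ completes an exact solution of all field equations.

The iteration preserves the reflection symmetry, so $\phi=\pi$ on the line $z=0$. There $N=1$, $y=2M$, $P=-h'$ and $\rho''=-\frac14\kappa y^2$. Hence (\ref{conf}) gives $\delta\phi'=(y^2-4\Gamma^2/\kappa)\,p$, and
\begin{equation}
(\nabla\phi)^2\big|_{\phi=\pi}=4M^2-\frac{16M\Gamma^2}{\kappa}\,p(0)\,\epsilon e^{\Gamma t}+O(\epsilon^2e^{2\Gamma t}),\qquad p(0)>0 .
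\end{equation}
The left-hand side does not depend on the coordinates. Fix a small $\epsilon\neq0$. At early times the Cauchy data are arbitrarily close to those of the kink, yet at $t=-1$ this invariant differs from its static value by a fixed amount. St\"otzel's kink is therefore nonlinearly unstable for every $\kappa>1$.

\section{Other potentials}

Section four does not use the form of $V$. Consider, for any potential, a solution with $C=0$ on the whole $x$-axis, with $v>0$, with $v$ and $N$ even, and with $N(0)=1$.

A dilation of $t$ and $z$ gives the perturbation $\delta\rho=1+z\rho'$, $\delta\phi=zy$. It has $K=zC=0$. Therefore
\begin{equation}
w=\frac{1+z\rho'}{y}=\frac{W-zW'}{v}
\end{equation}
is an even solution of $Hw=0$. If $w$ has no zero, then $H\ge0$ by (\ref{jac}). If it vanishes at $\pm z_0$, its restriction to $[-z_0,z_0]$, extended by zero, is a trial function of zero energy. That function has corners and so cannot be a minimizer. Then $H$ has negative spectrum.

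By (\ref{W}), $d(W-zW')=-\frac14\kappa zv^2dx$. The kink is thus linearly stable if and only if
\begin{equation}\label{crit}
\kappa\int_0^\infty dx\;z(x)\,\phi_x^2\le4,\qquad z(x)=\int_0^x\frac{dx}{N} .
\end{equation}
For (\ref{stz}), equality holds at $\kappa=1$.

In the superpotential method the profile $\phi(x)$ is held fixed while $\kappa$ varies. Since $N\le1$, one has $z(x)\ge x$ for $x\ge0$. Hence every symmetric kink of a canonical field obtained in this way is unstable at sufficiently strong coupling. For the symmetric kink $\phi=\tanh x$ of \cite{Z1}, $\int_0^\infty dx\,x\phi_x^2=(4\ln2-1)/6$, so (\ref{crit}) certainly fails for $\kappa>24/(4\ln2-1)$. Kinks on which $\rho'$ has no zero, such as those used in \cite{HZ}, are not affected. For them the gauge of \cite{Z1} is regular and the stability argument given there applies.

\end{appendix}

\end{document}
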